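\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Shimura curves of genus one]
{Equations of the genus one Shimura curves from Eichler's class number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, which can be checked by hand, of the theorem of
Gonz\'alez and Rotger that lists equations over $\Q$ for the eleven Shimura
curves $X_0(D,N)$ of genus one with $D>1$, together with their Atkin-Lehner
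involutions. Eichler's formula gives the minimal discriminant of the Jacobian
up to a bounded power of $2$, and each equation is then read off from an
identity such as $13^2=2^9-7^3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an indefinite quaternion algebra $B$ over $\Q$ of discriminant $D>1$ and
an Eichler order $\cO\subset B$ of level $N$, and write $X_0(D,N)$ for the
canonical model over $\Q$ of the associated Shimura curve. Eleven of these
curves have genus one (cf.\ \cite{Vo}):
$$
\begin{array}{|c|l|}
\hline
N=1 & D=14,\ 15,\ 21,\ 33,\ 34,\ 46\\
\hline
N>1 & (D,N)=(6,5),\ (6,7),\ (6,13),\ (10,3),\ (10,7)\\
\hline
\end{array}
$$
None of them has a real point, and one looks for models $y^2=f(x)$ with $f$ of
degree four.

The cases $N=1$, $D\ne34$ go back to Kurihara \cite{Ku}, Jordan \cite{Jo} and
Jordan-Livn\'e \cite{JL}; see also Elkies \cite{El}. The complete list,
including the Atkin-Lehner involutions, is due to Gonz\'alez and Rotger
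\cite[Theorem 3.4]{GR}. They locate the Jacobian in Cremona's tables by means
of Ribet's isogeny theorem and of dual graphs computed with Magma. They find
the fields of definition of all Atkin-Lehner fixed points through a study of
the Galois action on CM points. For $(34,1)$ and $(10,7)$ they also compute the
Mordell-Weil group of a twist of the Jacobian and compare the splitting fields
of the resulting quartics. Padurariu and Saia \cite{PS} have carried this
method to many Atkin-Lehner quotients. For hyperelliptic curves there are
machine methods based on the specialization of Heegner points \cite{Mo} and on
Borcherds forms \cite{GY}.

In this note we prove \cite[Theorem 3.4]{GR} without the isogeny theorem,
tables of elliptic curves, Mordell-Weil groups, the explicit reciprocity law or
a computer. We keep the idea, found in \cite{Ku}, \cite{Jo} and \cite{GR}, of
combining bad reduction with fixed points. However, the dual graphs need not be
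computed: their total length is enough, and it is given by a closed formula.

The proof turns on one observation. For each of the eleven curves there is a
prime $q\mid D$ such that $\om_q$ has fixed points. Then $\om_{DN/q}$ is the
translation by a point of order two of the Jacobian, and this point lies on the
identity component at $q$ and at no other bad prime. This splits the minimal
discriminant into two factors, which determine the Jacobian. It also controls
the ramification at $q$ of the fixed points of $\om_q$, and this leads from the
Jacobian to the curve.

Section 2 contains two elementary lemmas on curves of genus one. Section 3
applies them to prove the result, Theorem \ref{main}. The Appendix states the
general theorems on Shimura curves that we quote. They include the special
fibre at a prime dividing $N$, which is not used in \cite{GR}. The separate
results of \cite[Sections 4 and 5]{GR}, on Atkin-Lehner quotients and CM
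points, are neither used nor reproved here.

\section{Genus one curves with two commuting involutions}

For $b,c\in\Q$ with $c(b^2-4c)\neq0$, let $E_{b,c}$ denote the elliptic curve
$$
V^2=U(U^2-2bU+b^2-4c)
$$
with the marked point $(0,0)$. Two such marked curves $E_{b,c}$, $E_{b',c'}$
are isomorphic over $\Q$ if and only if $(b',c')=(\lambda^2b,\lambda^4c)$ for
some $\lambda\in\Q^*$. The normal forms in the next lemma are classical (cf.\
\cite{Se}, \cite{MO}).

\begin{lema}\label{disc}
Let $E/\Q$ be a semistable elliptic curve of minimal discriminant $\Delta$ and
let $T\in E(\Q)$ have order two. Then $\Delta=\alpha^2\beta$ for coprime
integers $\alpha,\beta$ with the following properties. A prime $p$ divides
$\alpha$ if and only if $T$ reduces to a singular point of the minimal equation
modulo $p$. Moreover, for some integer $r\equiv1\pmod4$, either
\begin{itemize}
\item[(I)] $r^2=\beta+64\alpha$ and $(E,T)\simeq E_{-2r,\,\beta}$, or
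\item[(II)] $r^2=\alpha+64\beta$ and $(E,T)\simeq E_{r,\,16\beta}$.
\end{itemize}
\end{lema}

\begin{proof}
Take a minimal Weierstrass equation, with the usual quantities $a_i,b_i,c_4$.
Semistability means that $\gcd(c_4,\Delta)=1$. Note that $b_2=a_1^2+4a_2$ is
$1$ modulo $4$ whenever it is odd. With $U=4x$, the curve becomes
\begin{equation}\label{cubic}
V^2=U^3+b_2U^2+8b_4U+16b_6 .
\end{equation}

Suppose that $T$ has integral coordinates, and move it to $(0,0)$. Then
$a_3=a_6=0$, $\Delta=a_4^2(b_2^2-64a_4)$ and $c_4=b_2^2-48a_4$. Hence $b_2$ is
odd and prime to $a_4$. The point $T$ is singular modulo $p$ exactly when
$p\mid a_4$. This gives (I), with $r=b_2$ and $\alpha=a_4$.

Otherwise, $e=4x(T)$ is an integer root of the cubic in \eqref{cubic}, and it
is odd because the denominator of $x(T)$ is a square. Thus $e\equiv-b_2\pmod8$.
Replacing $U$ by $U+e$ we get $V^2=U(U^2-2rU+\alpha)$, where $\alpha$ is odd
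and $r=-(3e+b_2)/2\equiv1\pmod 4$. Here $64\Delta=\alpha^2(r^2-\alpha)$ and
$c_4=4r^2-3\alpha$, so $\beta=(r^2-\alpha)/64$ is an integer prime to $\alpha$.
Modulo $2$ the point $T$ reduces to the origin of the group law, and modulo an
odd $p$ it is singular exactly when $p\mid\alpha$. This gives (II).
\end{proof}

Let $C/\Q$ be a curve of genus one. We call an involution of $C$ a
\emph{reflection} if it has fixed points over $\overline\Q$; it is then of the
form $z\mapsto a-z$ and has four of them. Exactly four reflections commute with
a given one, namely its products with the translations by $\Jac(C)[2]$.

Let $w\neq u$ be commuting reflections defined over $\Q$. Then $uw$ is the
translation by a rational point $T\in\Jac(C)$ of order two. Let
$\pi:C\to C/\langle w\rangle$ be the projection and let $P$ be a fixed point of
$u$. Part (1) of the next lemma is a variant of \cite[Propositions 2.2 and
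2.5]{GR}.

\begin{lema}\label{model}
Assume that $C/\langle w\rangle\simeq\PP^1_\Q$ and $(\Jac(C),T)\simeq E_{b,c}$.
\begin{enumerate}
\item If $\pi(P)$ is rational and $\Q(P)=\Q(\sqrt d)$, $d\in\Q^*$, then $C$ has
the model
$$y^2=dx^4+bx^2+c/d,\qquad u(x,y)=(-x,y).$$
\item If $\Q(\pi(P))=\Q(i)$, then $\Q(P)=\Q(i,\sqrt\gamma)$ for some
$\gamma\in\Q(i)$ of norm $c$. For every such $\gamma$, the curve $C$ has the
model
$$y^2=\gamma(x+i)^4-b(x^2+1)^2+\bar\gamma(x-i)^4,\qquad
u(x,y)=(-1/x,-y/x^2).$$
\end{enumerate}
In both cases $w(x,y)=(x,-y)$.
\end{lema}

\begin{proof}
The involution induced by $u$ on $C/\langle w\rangle$ fixes $\pi(P)$ and one
more point. Neither is a branch point of $\pi$, as $uw$ acts freely. Choose a
coordinate $x$ over $\Q$ in which these points are, in this order, $\infty,0$
in case (1) and $i,-i$ in case (2). Then $u$ sends $x$ to $-x$, respectively
$-1/x$. Since it preserves the branch locus, $C$ has an equation
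$$
y^2=gx^4+b'x^2+g',\quad\text{respectively}\quad
y^2=g(x+i)^4-b'(x^2+1)^2+g'(x-i)^4,
$$
with $b'\in\Q$. In case (1) we have $g,g'\in\Q$ and $\Q(P)=\Q(\sqrt g)$. In
case (2) we have $g'=\bar g\in\Q(i)$ and $\Q(P)=\Q(i,\sqrt g)$. The involution
of the $x$-line has the two lifts $u$ and $uw$, and the one with fixed points
is the one in the statement.

Over $\overline\Q$, the formulas
$$U=2gx^2+b'+2\sqrt g\,y,\qquad V=2\sqrt g\,xU$$
identify the first curve with $E_{b',gg'}$. They take $uw$ to the translation
by $(0,0)$ and $dx/y$ to $dU/V$. The second equation is brought to the shape of
the first by $x_1=i(x+i)/(x-i)$, $y_1=y/(x-i)^2$, and $dx_1/y_1=2\,dx/y$. In
both cases we obtain an isomorphism $(\Jac(C),T)\to E_{b',gg'}$ that matches
two nonzero differentials defined over $\Q$. Such an isomorphism is unique,
hence defined over $\Q$. After rescaling $y$ we may therefore assume that
$b'=b$ and $gg'=c$.

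It remains to adjust $g$. In case (1), $g=ds^2$ with $s\in\Q^*$, and we replace
$(x,y)$ by $(x/s,y/s)$. In case (2), $\gamma/g=\theta^2$ with $\theta\in\Q(i)$
of norm $1$, so $\theta=z/\bar z$ for some $z\in\Q(i)^*$. Multiplying the
linear forms $x+i$, $x-i$ by $z$, $\bar z$ is a rational change of homogeneous
coordinates. Up to the square factor $(z\bar z)^2$, it replaces $g$ by $\gamma$
and keeps $b$.
\end{proof}

\section{The eleven Shimura curves}

Let $X=X_0(D,N)$ be one of the eleven curves, $E$ its Jacobian and $\Delta$ the
minimal discriminant of $E$. For $p\mid DN$, let $L_p$ be the sum of the
lengths of all edges of the dual graph $G_p$ of Theorem \ref{red}. Thus
$L_p=L(D/p,Np)$ if $p\mid D$ and $L_p=L(DN,1)$ if $p=N$, where $L$ is given by
formula \eqref{L}. For instance, when $D=14$ we get $L_2=\frac32+\frac32=3$ and
$L_7=\frac23+\frac{16}3=6$. Table 1 records these numbers and fixes integers
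$q,d,m,m'$.
$$
\begin{array}{|c|c|c|c|c|}
\hline
(D,N)&\prod p^{L_p}&q&d&m,\ m'\\
\hline
(14,1)&2^3\,7^6&2&-1&\\
(15,1)&3^4\,5^4&3&-3&\\
(21,1)&3^2\,7^4&7&-7&\\
(33,1)&3^6\,11^2&3&-3&\\
(34,1)&2^4\,17^3&17&-17&\\
(46,1)&2^7\,23^2&2&-1&\\
(6,5)&2^6\,3^2\,5^6&2&-1&6,\ 10\\
(6,7)&2^4\,3^8\,7^4&3&-3&6,\ 21\\
(6,13)&2^{10}\,3^{10}\,13^2&2&-1&3,\ 13\\
(10,3)&2^4\,3^6\,5^2&2&-2&3,\ 5\\
(10,7)&2^8\,5^4\,7^2&5&-5&10,\ 35\\
\hline
\end{array}
$$
\centerline{\em Table 1. Total lengths and reflections.}
\medskip

In each of $\Q(\sqrt{-DN})$, $\Q(\sqrt d)$, $\Q(\sqrt{-m})$ and
$\Q(\sqrt{-m'})$, no prime factor of $D$ splits and no prime factor of $N$ is
inert. So Proposition \ref{ogg} and Theorem \ref{shi} show that:
\begin{itemize}
\item $w=\om_{DN}$ and $u=\om_q$ are reflections, and so are $\om_m$ and
$\om_{m'}$ when $N>1$;
\item $u$ fixes a point $P$ that is rational over the Hilbert class field $H$
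of $\Q(\sqrt d)$.
\end{itemize}
We keep the notation $\pi$ and $T$ of Section 2, so that $uw=\om_{DN/q}$ is the
translation by $T$.

\begin{lema}\label{local}\mbox{}
\begin{enumerate}
\item $E$ is semistable and $\Delta=\prod_{p\mid DN}p^{n_p}$, where
$1\le n_p\le L_p$, and $n_p=L_p$ if $p$ is odd.
\item $T$ reduces to a singular point exactly at the primes dividing $DN/q$.
\item The field $\Q(\pi(P))$ is unramified at $q$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Complex conjugation permutes the four fixed points of $w$ and fixes none of
them. Hence it acts trivially on their differences, which make up $E[2]$, and
so $\Delta>0$. Outside $DN$ the reduction is good.

Let $p\mid DN$ and let $k$ be the completed maximal unramified extension of
$\Q_p$. All components of the special fibre are rational; for $p=N$ this holds
because $X_0(6,1)$ and $X_0(10,1)$ have genus zero. So $G_p$ contains a single
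cycle, say of length $n_p$. On resolving the nodes and contracting the trees
attached to the cycle we obtain the minimal regular model of $X_k$, and its
special fibre is a polygon with $n_p$ sides. By Hensel's lemma $X(k)\neq
\emptyset$. Hence $X_k\simeq E_k$, and $E$ has type $\mathrm I_{n_p}$ at $p$.

For odd $p$ the cycle is the whole graph. This is clear if there are only two
vertices. Otherwise $p\mid D$ and $DN/p>3$, so that all weights are at most
$3<p+1$. Then, by \eqref{star}, every vertex lies on at least two edges.

(2) The point $T$ is singular modulo $p$ if and only if $uw$ rotates the
polygon nontrivially, in which case it moves every side. If $p\ne q$, then
$uw=\om_{DN/q}$ exchanges the two halves of the vertex set of $G_p$, so the
rotation is nontrivial.

Let $p=q$ and $M=DN/q$. By Proposition \ref{eichler} there is a class
$[I]\in\Cl(D/q,N)$ whose left order contains an element $\mu$ with $\mu^2=-M$.
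The quotient of this order by its two-sided ideal of norm $M$ is a product of
fields. So $\mu$ lies in that ideal and, having norm $M$, generates it. Thus
$\om_M[I]=[\mu I]=[I]$. It follows that $uw$ fixes a vertex of $G_q$, hence
also the nearest vertex of the cycle, and the rotation is trivial.

(3) Let $p=q$ and identify $X_k$ with a Tate curve $\bar k^*/\tau^{\Z}$ (cf.\
\cite[Ch.~V]{Si}). By (2), $T$ is represented by a unit, that is, by $-1$. We
have $u(z)=a/z$ for some $a\in k^*$, so every fixed point $z$ of $u$ satisfies
$z^2\in k^*$. Its conjugates over $k$ are therefore among $z$ and
$-z=uw(z)=w(z)$, which have the same image under $\pi$.
\end{proof}

\begin{lema}\label{jac}
We have $(E,T)\simeq E_{b,c}$, with $(b,c)$ as in Table $2$.
\end{lema}

\begin{proof}
Apply Lemma \ref{disc}. By Lemma \ref{local},
$$\beta=q^{n_q},\qquad \alpha=\pm\prod_{p\mid DN/q}p^{n_p/2},$$
where only the sign and, for even $D$, the exponent $n_2\le L_2$ are unknown.
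Recall that $r$ is odd. If $q=2$, then $\beta$ is even and we are in case (II);
the congruence $\alpha\equiv1\pmod8$ then shows that $\alpha<0$. If $q$ is odd
we are in case (I). Indeed, for even $D$ the number $\alpha$ is even, while for
$D=15,21,33$ case (II) would require one of $72^2\pm25$, $392^2\pm3$,
$216^2\pm11$ to be a square.

Table 2 lists all the positive values left for $r^2$. Each row contains exactly
one square. It determines $\alpha$, $\beta$ and $r\equiv1\pmod4$, and hence
$(b,c)$.
\end{proof}
{\small
$$
\begin{array}{|c|l|l|r|c|}
\hline
(D,N)&\quad r^2&\text{positive values}&r&(b,c)\\
\hline
(14,1)&2^{6+n_2}-343&\mathbf{169}&13&(13,128)\\
(46,1)&2^{6+n_2}-23&105,\,233,\,489,\,1001,&45&(45,512)\\
&&\mathbf{2025},\,4073,\,8169&&\\
(6,5)&2^{6+n_2}-375&137,\,649,\,1673,\,\mathbf{3721}&61&(61,1024)\\
(6,13)&2^{6+n_2}-3159&937,\,5033,\,\mathbf{13225},&-115&(-115,4096)\\
&&29609,\,62377&&\\
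(10,3)&2^{6+n_2}-135&\mathbf{121},\,377,\,889&-11&(-11,64)\\
\hline
(15,1)&81\pm64\cdot25&\mathbf{1681}&41&(-82,81)\\
(21,1)&2401\pm64\cdot3&\mathbf{2209},\,2593&-47&(94,2401)\\
(33,1)&729\pm64\cdot11&\mathbf{25},\,1433&5&(-10,729)\\
(34,1)&4913\pm2^{6+n_2/2}&4657,\,4785,\,\mathbf{5041},\,5169&-71&(142,4913)\\
(6,7)&6561\pm49\cdot2^{6+n_2/2}&\mathbf{289},\,12833,\,19105&17&(-34,6561)\\
(10,7)&625\pm7\cdot2^{6+n_2/2}&\mathbf{1521},\,2417,\,4209,\,7793&-39&(78,625)\\
\hline
\end{array}
$$}
\centerline{\em Table 2. The Jacobians.}
\medskip

\begin{teor}[Gonz\'alez-Rotger]\label{main}
Each of the eleven curves $X_0(D,N)$ has over $\Q$ the model $y^2=f(x)$ of
Table $3$. On it $\om_{DN}(x,y)=(x,-y)$, and the Atkin-Lehner group is
generated by $\om_{DN}$ and the involutions shown, which send $(x,y)$ to the
indicated point.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|l|}
\hline
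(D,N)&\quad f(x)&\quad\om_q&\quad\om_m\\
\hline
(14,1)&-x^4+13x^2-128&\om_2:(-x,y)&\\
(15,1)&-3x^4-82x^2-27&\om_3:(-x,y)&\\
(21,1)&-7x^4+94x^2-343&\om_7:(-x,y)&\\
(33,1)&-3x^4-10x^2-243&\om_3:(-x,y)&\\
(34,1)&-3x^4+26x^3-53x^2-26x-3&\om_{17}:(\frac{-1}x,\frac{-y}{x^2})&\\
(46,1)&-x^4+45x^2-512&\om_2:(-x,y)&\\
(6,5)&-x^4+61x^2-1024&\om_2:(-x,y)&\om_6:(\frac{32}x,\frac{32y}{x^2})\\
(6,7)&-3x^4-34x^2-2187&\om_3:(-x,y)&\om_6:(\frac{-27}x,\frac{-27y}{x^2})\\
(6,13)&-x^4-115x^2-4096&\om_2:(-x,y)&\om_3:(\frac{64}x,\frac{64y}{x^2})\\
(10,3)&-2x^4-11x^2-32&\om_2:(-x,y)&\om_3:(\frac{4}x,\frac{4y}{x^2})\\
(10,7)&-27x^4-40x^3+6x^2+40x-27&\om_5:(\frac{-1}x,\frac{-y}{x^2})&
\om_{10}:(\frac{2x+1}{x-2},\frac{5y}{(x-2)^2})\\
\hline
\end{array}
$$}
\centerline{Table $3$. The curves and their involutions.}
\end{teor}

\begin{proof}
\emph{The nine curves with $DN\neq34,70$.} Here $\Q(\sqrt d)$ has class number
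one, and $P$ is not real, so $\Q(P)=\Q(\sqrt d)$. This field is ramified at
$q$, so $\pi(P)$ is rational by Lemma \ref{local}(3). In particular
$X/\langle w\rangle\simeq\PP^1_\Q$. Lemmas \ref{model}(1) and \ref{jac} give
$y^2=dx^4+bx^2+c/d$ and $\om_q(x,y)=(-x,y)$, as in Table 3.

\medskip
\emph{The curves with $DN=34,70$.} We first find a rational point on
$X/\langle w\rangle$, by checking directly a special case of Jordan's
description of complex conjugation on CM points \cite{Jo}. We have
$B\simeq\bigl(\frac{-3,\,DN}{\Q}\bigr)$, so $B$ contains a primitive cube root
of unity $\rho$ and an element $j$ with $j^2=DN$ and $j\rho=\bar\rho j$. The
order $\Z[\rho]+\Z[\rho]j$ has square-free reduced discriminant $3DN$.
Enlarging it at $3$ we get an Eichler order of level $N$, and since all such
orders are conjugate we may take it to be $\cO$. The element $j$ normalizes
$\Z[\rho]+\Z[\rho]j$ and is a unit at $3$. So it normalizes $\cO$ and induces
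$w$. Having negative norm, it exchanges the two fixed points $z,\bar z$ of
$\rho$. By Theorem \ref{shi}, $z$ defines a point $Q\in X(\Q(\sqrt{-3}))$ with
$\bar Q=w(Q)$. Thus $\pi(Q)$ is rational and
$X/\langle w\rangle\simeq\PP^1_\Q$.

On the other hand, $\pi(P)$ is not rational. Otherwise Lemma \ref{model}(1)
would give a model $y^2=gx^4+bx^2+c/g$ with $b>0$ and $b^2>4c>0$. Such a curve
has real points: take $x=0$ if $g>0$, and $x^2=-b/(2g)$ if $g<0$. Hence
$\Q(\pi(P))$ is a quadratic subfield of $H$, which by genus theory is $\Q(i)$
or $\Q(\sqrt{\pm q})$. By Lemma \ref{local}(3) it is $\Q(i)$. So Lemma
\ref{model}(2) applies, and we only have to identify $\Q(P)$.

Let $DN=34$. Then $H=\Q(i,\sqrt{1+4i},\sqrt{1-4i})$. Indeed, $\Q(\sqrt{-17})$
has class number $4$, and this quartic extension of it is unramified because
$1\pm4i\equiv1\pmod 4$. Now $\Q(P)\subset H$ is generated over $\Q(i)$ by the
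square root of an element of norm $17^3$. Hence, after replacing $P$ by
$\bar P$ if necessary, $\Q(P)=\Q(i,\sqrt{1-4i})$. We may take
$\gamma=(1-4i)(4+i)^2=47-52i$, and we get
$$y^2=16\,(-3x^4+26x^3-53x^2-26x-3).$$

Let $DN=70$, so that $H=\Q(i,\sqrt5)$. As $e_3(2,35)=e_4(2,35)=0$, all edges of
$G_5$ have length one, and the model of $X$ at $5$ is regular. A point over an
unramified extension of $\Q_5$ then meets only one component. It cannot be
fixed by $\om_5$, which moves every component. Hence $\Q(P)\neq\Q(i)$, that is,
$\Q(P)=H$. We may take $\gamma=5(1+2i)^2=-15+20i$, of norm $625$, and we get
$$y^2=4\,(-27x^4-40x^3+6x^2+40x-27).$$
In both cases, rescaling $y$ gives the entry of Table 3.

\medskip
\emph{The last column.} Let $N>1$. By substitution, the map $v$ in the last
column is an involution of the model and commutes with $w$. It has the fixed
points shown below. The four reflections commuting with $w$ are
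$w,u,\om_m,\om_{m'}$, so $v$ is $\om_m$ or $\om_{m'}$. The fixed points of
$\om_{m'}$ are rational over the ring class field of $\Z[\sqrt{-m'}]$, whose
quadratic subfields lie in the genus field of this order.
$$
\begin{array}{|c|ll|c|}
\hline
(D,N)&\multicolumn{2}{c|}{\text{fixed points of }v}&
\text{genus field of }\Z[\sqrt{-m'}]\\
\hline
(6,5)&x^2=32,&y^2=-6\cdot4^2&\Q(\sqrt{-2},\sqrt5)\\
(6,7)&x^2=-27,&y^2=-6\cdot24^2&\Q(i,\sqrt3,\sqrt7)\\
(6,13)&x^2=64,&y^2=-3\cdot72^2&\Q(i,\sqrt{13})\\
(10,3)&x^2=4,&y^2=-3\cdot6^2&\Q(i,\sqrt5)\\
(10,7)&x^2=4x+1,&y^2=-10\,(8x)^2&\Q(\sqrt5,\sqrt{-7})\\
\hline
\end{array}
$$
These fields do not contain $\sqrt{-6}$, $\sqrt{-6}$, $\sqrt{-3}$, $\sqrt{-3}$,
$\sqrt{-10}$, respectively. Therefore $v=\om_m$.
\end{proof}

\begin{remark}
Table 3 agrees with \cite[Theorem 3.4]{GR} except for two evident misprints in
the arXiv version of that statement, both for $(10,7)$. There $\om_5$ is
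labelled $\om_{15}$, although $15\nmid70$, and the numerator $2x+1$ appears as
$2x-1$, which does not give an involution.
\end{remark}

\section{Appendix: General results on Shimura curves}

We state here the published results used above. For coprime square-free
integers $D,N$ and $k=3,4$, set
$$
\mathrm m(D,N)=\frac1{12}\prod_{p\mid D}(p-1)\prod_{p\mid N}(p+1),\quad
e_k(D,N)=\prod_{p\mid D}\Bigl(1-\bigl(\tfrac{-k}p\bigr)\Bigr)
\prod_{p\mid N}\Bigl(1+\bigl(\tfrac{-k}p\bigr)\Bigr),
$$
where $\bigl(\frac{\cdot}{p}\bigr)$ is the Kronecker symbol.

Let $B$ and $\cO$ be as in the Introduction, with $N$ square-free, and let
$X=X_0(D,N)$. Then $X(\C)=\cO^*\backslash(\C-\R)$, and $X$ has genus
$1+\mathrm m-e_4/4-e_3/3$. For $n\mid DN$, any element of $\cO$ of reduced norm
$\pm n$ that normalizes $\cO$ induces the Atkin-Lehner automorphism $\om_n$.
These automorphisms are distinct, are defined over $\Q$ and satisfy
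$\om_n\om_{n'}=\om_{nn'/(n,n')^2}$ (cf.\ \cite{O1}).

\begin{teor}[Shimura \cite{Sh1}, \cite{Sh2}]\label{shi}
Complex conjugation on $X(\C)$ is induced by $z\mapsto\bar z$, and
$X(\R)=\emptyset$. If $K\subset B$ is an imaginary quadratic field and
$z\in\C-\R$ is fixed by $K^*$, then the image of $z$ in $X$ is rational over
the ring class field of $K\cap\cO$.
\end{teor}

Such a point is said to have CM by $K\cap\cO$.

\begin{prop}[Ogg {\cite[p.~283]{O1}}]\label{ogg}
Let $n\mid DN$, $n>1$. Every fixed point of $\om_n$ has CM by an order
containing $\sqrt{-n}$ or, if $n=2$, possibly by $\Z[i]$. Conversely, let $K$
be $\Q(\sqrt{-n})$ or, if $n=2$, either $\Q(\sqrt{-2})$ or $\Q(i)$. If no prime
factor of $D$ splits in $K$ and no prime factor of $N$ is inert in $K$, then
$\om_n$ fixes a point with CM by the maximal order of $K$.
\end{prop}

Now let $\Cl(D',N')$ be the set of right ideal classes of an Eichler order of
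square-free level $N'$ in the definite quaternion algebra of discriminant $D'$.
The \emph{weight} $\wt[I]$ of a class is half the number of units of the left
order of $I$. Eichler's mass formula and embedding theorem give the following
form of his class number formula.

\begin{prop}[Eichler, cf.\ {\cite[III.5, V.2, V.3]{Vi}}]\label{eichler}
The left order of some class in $\Cl(D',N')$ contains a square root of $-D'N'$.
If $D'N'\le3$ there is only one class. If $D'N'>3$, there are $e_4(D',N')/2$
classes of weight $2$ and $e_3(D',N')/2$ of weight $3$, the others have weight
$1$, and the reciprocals of the weights add up to $\mathrm m(D',N')$. In this
case the sum of the weights is therefore
\begin{equation}\label{L}
L(D',N')=\mathrm m(D',N')+\tfrac34\,e_4(D',N')+\tfrac43\,e_3(D',N').
\end{equation}
\end{prop}

Part (1) of the last statement comes from the uniformization of \v Cerednik and
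Drinfeld; see \cite{BC}, \cite{Ku}, \cite{O2}. Part (2) is the analogue of the
Deligne-Rapoport model; see \cite{Bu}, \cite{Ed}. Both models are also
described in \cite[Section 2]{St}.

\begin{teor}\label{red}
The curve $X$ has good reduction outside $DN$. For $p\mid DN$ it has a
semistable model over $\Z_p$ on which the Atkin-Lehner group acts. Let $G_p$ be
the dual graph of the geometric special fibre, where a node with local equation
$xy=p^{\ell}$ gives an edge of length $\ell$. The vertex set is divided into
two halves, every edge joins one half to the other, and $\om_n$ exchanges the
halves if $p\mid n$ and preserves them if $p\nmid n$.
\begin{enumerate}
\item Let $p\mid D$. The components are rational and each half is a copy of
$\Cl(D/p,N)$. For $p\nmid n$, the action of $\om_n$ on it is multiplication by
the two-sided ideal of reduced norm $n$. The edges correspond to $\Cl(D/p,Np)$,
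with length equal to weight, and every vertex $v$ satisfies
\begin{equation}\label{star}
\sum_{e\ni v}\frac{\wt(v)}{\ell(e)}=p+1 .
\end{equation}
\item Let $p\mid N$. There are two components, both isomorphic to the reduction
of $X_0(D,N/p)$. The edges correspond to $\Cl(Dp,N/p)$, with length equal to
weight.
\end{enumerate}
\end{teor}

\end{document}
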